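\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\bs}{\backslash}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
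\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Orthogonal Friedberg--Jacquet periods]{Orthogonal Friedberg--Jacquet periods\\ and central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack, Wan and Zydor proved that a generic cuspidal representation of $\SO_{2n+1}$ with a non-zero period over $\SO_{n+1}\times\SO_n$ has non-zero central $L$-value. We show that the converse is false for every $n\geq2$, even when all inner forms and all members of the packet are allowed. For even $n$ it remains false for representations that are distinguished at every place. Over number fields with a real place, we prove that a period over $\SO_{n+1}\times\SO_{n-1}$ does detect the central value, with no local hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

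Several symmetric pairs have periods that detect the central value of a symplectic $L$-function of degree $2n$. For $(\GL_{2n},\GL_n\times\GL_n)$ this is a theorem of Friedberg and Jacquet \cite{FJ}, and for its twisted forms it is the subject of the Guo--Jacquet conjecture \cite{Guo}. For $(\mathrm U_{2n},\mathrm U_n\times\mathrm U_n)$ both implications are proved under local hypotheses in \cite{LXZ}; see also \cite{CG,PWZ}. For the orthogonal pair $(\SO_{2n+1},\SO_{n+1}\times\SO_n)$, the implication from the period to the $L$-value is proved in \cite{PWZ}. In this paper we settle the opposite implication.

\subsection{Main global results}
Let $F$ be a number field with adele ring $\A$. Let $V$ be a quadratic space of dimension $2n+1$ over $F$, and put $G=\SO(V)$. Two mutually orthogonal non-degenerate subspaces $V_1,V_2\subset V$ define a subgroup $H=\SO(V_1)\times\SO(V_2)$ and a period
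\[
\sP_H(\varphi)=\int_{[H]}\varphi(h)\,dh,\qquad [H]=H(F)\bs H(\A).
\]
A cuspidal representation $\sigma$ of $G(\A)$ is \emph{$H$-distinguished} if $\sP_H$ is non-zero on it. We call $H$ \emph{symmetric} if $V=V_1\oplus V_2$ with both summands non-zero.

By a \emph{symplectic parameter} we mean an isobaric representation $\Pi=\pi_1\boxplus\dots\boxplus\pi_r$ of $\GL_{2n}(\A)$ in which the $\pi_i$ are distinct unitary cuspidal representations and each $L(s,\pi_i,\wedge^2)$ has a pole at $s=1$. We say that $\sigma$ has \emph{transfer} $\Pi$ if their Satake parameters match at almost all places, and we then put $L(s,\sigma)=L(s,\Pi)$.

Suppose that $V$ is split, that $\sigma$ is globally generic, and that $(\dim V_1,\dim V_2)=(n+1,n)$. By \cite[Theorem 1.1]{PWZ}, if $\sigma$ is $H$-distinguished then $L(1/2,\sigma)\ne0$. The converse suggested by the linear and unitary cases is the following.
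\begin{quote}
If $\Pi$ is a symplectic parameter with $L(1/2,\Pi)\neq0$, do there exist a space $V=V_1\oplus V_2$ and an $H$-distinguished cuspidal representation of $G(\A)$ with transfer $\Pi$?
\end{quote}
For $n=1$ the answer is yes, by the Hecke integral. Our first result is that it is no in every higher rank.

\begin{Thm}\label{A}
Let $F$ be any number field and let $n\geq2$. There are infinitely many cuspidal symplectic parameters $\Pi$ of $\GL_{2n}(\A)$ such that
\begin{enumerate}
\item $L(1/2,\Pi)\ne0$, and
\item for every $V$ of dimension $2n+1$ and every symmetric $H\subset\SO(V)$, no cuspidal representation with transfer $\Pi$ is $H$-distinguished.
\end{enumerate}
\end{Thm}

The obstruction in Theorem \ref{A} is local, so one may hope to repair the converse by assuming distinction at every place. When $n$ is even this does not help.

\begin{Thm}\label{B}
Let $F=\Q$, let $n\geq2$ be even, and let $V$ be split of dimension $2n+1$. There are infinitely many globally generic cuspidal representations $\sigma$ of $G(\A)$ such that
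\begin{enumerate}
\item $L(1/2,\sigma)\neq0$;
\item for every decomposition $V=V_1\oplus V_2$ of dimensions $(n+1,n)$ and every place $v$, we have $\Hom_{H(\Q_v)}(\sigma_v,\C)\neq0$;
\item the transfer $\Pi$ of $\sigma$ satisfies assertion (2) of Theorem \ref{A}.
\end{enumerate}
\end{Thm}

\begin{Rem}
The examples in Theorem \ref{B} are built from odd Maass forms for $\SL_2(\Z)$ and Hecke characters of $\Q(\sqrt5)$. For $n=2$ their transfers are cuspidal. The examples in Theorem \ref{A} have a supercuspidal component.
\end{Rem}

The converse becomes true if the second factor of $H$ is shrunk by one dimension. There is then no need to change either the group or the representation.

\begin{Thm}\label{C}
Let $n\geq2$, let $V$ be split of dimension $2n+1$, and let $\sigma$ be a globally generic cuspidal representation of $G(\A)$. Fix an anisotropic quadratic space $U$ of dimension $n-1$ over $F$. The following are equivalent:
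\begin{enumerate}
\item $L(1/2,\sigma)\neq0$;
\item there are mutually orthogonal non-degenerate subspaces $V_1,V_2\subset V$, with $\dim V_1=n+1$ and $V_2\simeq U$, such that $\sigma$ is distinguished by $\SO(V_1)\times\SO(V_2)$.
\end{enumerate}
\end{Thm}

\begin{Rem}
A space $U$ exists for all $n$ if $F$ has a real place. The statement with the factor $\SO(V_2)$ omitted follows from the work of Furusawa \cite{Fu} and Jiang--Soudry \cite{JiSo} on theta lifts. So does the implication (2)$\Rightarrow$(1), by the argument used for unitary groups in \cite{CG}. The new assertion is (1)$\Rightarrow$(2) for $n\geq3$.
\end{Rem}

\subsection{The parity obstruction}
Suppose that the $L$-parameter of $\Pi_v$ is $\bigoplus_{i=1}^n(\chi_i\oplus\chi_i^{-1})$, for characters $\chi_i$ of $F_v^\times$. We show that distinction forces
\[
\chi_1(-1)=\dots=\chi_n(-1)=:\ep_v ,
\]
and that the non-identity component of the normalizer of $H$ acts on the invariant linear forms by $\ep_v$. If $\Pi$ has this shape at all places, a non-zero period therefore requires $\prod_v\ep_v=1$ (Proposition \ref{obstruction}). The local root number is $\ep_v^n$. For odd $n$ the product condition thus follows from $L(1/2,\Pi)\neq0$, while for even $n$ the root number does not see it.

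The signs come from the finite stabilizers of the open $H$-orbits on the flag variety. They reflect the spherical roots of type $N$, which $G/H$ has exactly when $n\geq2$ and which are excluded from the conjectures of \cite{SV}. A similar condition appears in Jacquet's conjecture on orthogonal periods for $\GL_n$ \cite{Jac}. Failures of the local--global principle for periods are also known for $\SL_2$ \cite{AP}. We do not determine which $\Pi$ admit a non-zero period over $\SO_{n+1}\times\SO_n$; in particular we do not prove that our two conditions are sufficient.

For Theorem \ref{C} we pass to the theta lift on $\Mp_{2n}$, and then to its Fourier--Jacobi coefficients on $\Sp_{2n-2}$. These coefficients generate an entire line of the continuous spectrum. It is then enough to find a non-zero period on the Eisenstein series of that line, and this can be done in the range of absolute convergence.

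\subsection{The organization of the paper}
We fix conventions in \S\ref{prelim}. In \S\ref{spectral} we recall the results we need on packets, theta lifts and Fourier--Jacobi coefficients, and we state two auxiliary results, Theorem \ref{local} and Proposition \ref{globalize}. In \S\ref{eisenstein} we study the Siegel Eisenstein series. The main theorems are proved in \S\ref{proofs}, and the two auxiliary results in the appendices.

\section{Preliminaries}\label{prelim}

\subsection{Representations and periods}
Cuspidal representations are irreducible and unitary, and we work with their smooth vectors. At archimedean places, linear forms are continuous. Right translation is denoted by $R$. Periods over reductive subgroups converge absolutely and are continuous on rapidly decreasing functions \cite{AGR}. We fix a non-trivial character $\psi$ of $F\bs\A$. Parabolic induction is normalized, and on general linear groups it is written $\times$.

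\subsection{Principal series}
Let $k$ be $\R$ or a $p$-adic field, and let $V$ be split over $k$. If $B\supset T$ are a Borel subgroup and a maximal torus of $G$ over $k$, the weights of $T$ on $V$ are $0,\pm e_1,\dots,\pm e_n$. We label them so that the positive roots are the $e_i$ and the $e_i\pm e_j$ with $i<j$, and we write $e_i^\vee$ for the dual cocharacters. A tuple $\chi=(\chi_1,\dots,\chi_n)$ of characters of $k^\times$ defines a character of $T(k)$ and a principal series $I(\chi)$. We call $\chi$ \emph{almost tempered} if $|\chi_i|=|\cdot|^{a_i}$ with $|a_i|<1/2$ for all $i$.

In that case $I(\chi)$ is irreducible, by \cite{Mul} for $p$-adic $k$ and \cite{SpV} for $k=\R$. Indeed, for each coroot $\alpha^\vee$ the exponent of $\chi\circ\alpha^\vee$ lies in $(-1,1)$. Moreover, the short roots have coroots $\pm2e_i^\vee$, so the stabilizer of $\chi$ in the Weyl group is generated by the reflections for which $\chi\circ\alpha^\vee=1$.

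\subsection{Symplectic groups}
The Siegel parabolic subgroup of $\Sp_{2j}$ is $P_j=M_jN_j$, where
\[
M_j=\{\mathbf m(a):a\in\GL_j\},\qquad N_j=\{\mathbf n(S):S={}^tS\},\qquad \mathbf m(a)\mathbf n(S)\mathbf m(a)^{-1}=\mathbf n(aS\,{}^ta).
\]
A symmetric matrix $b$ over $F$ defines the character $\psi_b(\mathbf n(S))=\psi(\frac12\tr bS)$ of $[N_j]$. For an automorphic function $\vartheta$ we put
\[
\vartheta^b(g)=\int_{[N_j]}\vartheta(ug)\psi_b(u)^{-1}du.
\]
The groups $N_j(\A)$ and $\mathbf m(\SL_j(\A))$ lift canonically to $\Mp_{2j}(\A)$.

\section{Spectral preliminaries}\label{spectral}

\subsection{Packets}
Every globally generic cuspidal representation of the split group has a symplectic parameter as its transfer, and every symplectic parameter arises in this way \cite{CKPSS,GRSbook}.

\begin{Def}
We call $\Pi_v$ \emph{principal} if its $L$-parameter is $\bigoplus_{i=1}^n(\chi_i\oplus\chi_i^{-1})$ for characters $\chi_i$ of $F_v^\times$. If in addition the signs $\chi_i(-1)$ are all equal, we say that $\Pi_v$ has \emph{constant parity}, and we write $\ep(\Pi_v)$ for the common sign.
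\end{Def}

\begin{Prop}\label{packet}
Let $\sigma$ be a cuspidal representation of $\SO(V)(\A)$ whose transfer is a symplectic parameter $\Pi$. Let $v$ be a real or finite place at which $\Pi_v$ is principal, with characters $\chi$. Then $\chi$ is almost tempered, $V_v$ is split, and $\sigma_v\simeq I(\chi)$.
\end{Prop}

\begin{proof}
The bound on $\chi$ holds because each $\pi_{i,v}$ is unitary and generic. The multiplicity formula for generic parameters is \cite[Theorem 1.5.2]{Art} for split $V$, and the main theorem of \cite{Ish} in general. It shows that $\sigma_v$ lies in the local packet attached to $\Pi_v$. This parameter factors through the dual torus. Hence the packet is empty unless $V_v$ is split, and in the split case it consists of the irreducible representation $I(\chi)$.
\end{proof}

This is our only use of the endoscopic classification.

\subsection{Distinguished principal series}
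For symmetric $H$ we put $K=(\mathrm O(V_1)\times\mathrm O(V_2))\cap G$. Over any field containing the field of definition, the points of $H$ have index two in those of $K$.

\begin{Thm}\label{local}
Let $k$ be $\R$ or a $p$-adic field, let $V=V_1\oplus V_2$ be split over $k$ with both summands non-zero, and let $\chi$ be almost tempered. Then $\Hom_{H(k)}(I(\chi),\C)\neq0$ if and only if
\[
\{\dim V_1,\dim V_2\}=\{n,n+1\}\quad\text{and}\quad\chi_1(-1)=\dots=\chi_n(-1).
\]
In this case every element of $K(k)\smallsetminus H(k)$ acts on this space by the scalar $\chi_1(-1)$.
\end{Thm}

The proof is in Appendix \ref{appA}. It matters for Theorem \ref{B} that $\chi$ is not assumed to be in general position.

\subsection{Periods on general linear groups}
By \cite{FJ,JSext}, a cuspidal representation $\pi$ of $\GL_{2n}(\A)$ has a non-zero period over $\GL_n\times\GL_n$ (modulo the center) if and only if it is a symplectic parameter with $L(1/2,\pi)\neq0$. We produce such representations by the following result, proved in Appendix \ref{appB}.

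\begin{Prop}\label{globalize}
Let $J\subset\GL_N$ be either $\GL_{N/2}\times\GL_{N/2}$ or the special orthogonal group of an anisotropic form of rank $N$ over $F$. Let $S$ be a finite set of finite places. For each $v\in S$, let $\Omega_v$ be a Bernstein component of $\GL_N(F_v)$ that contains a representation with a non-zero $J(F_v)$-invariant linear form. Then there is a cuspidal representation $\pi$ of $\GL_N(\A)$ with non-zero $J$-period, with a supercuspidal component, and with $\pi_v\in\Omega_v$ for $v\in S$.
\end{Prop}

\subsection{The theta lift}\label{theta}
Let $V$ be split and $\sigma$ globally generic. Let $\Theta(\sigma)$ be the space of functions on $\Mp_{2n}(\A)$ spanned by
\[
\theta(\varphi,\Phi)(g)=\int_{[G]}\sum_{x\in V^n}\omega_\psi(g)\Phi(h^{-1}x)\,\varphi(h)\,dh,\qquad\varphi\in\sigma,\ \Phi\in\mathcal S(V(\A)^n).
\]

\begin{Prop}\label{furusawa}
The space $\Theta(\sigma)$ is non-zero if and only if $L(1/2,\sigma)\neq0$. In that case it is cuspidal and globally generic.
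\end{Prop}

This is due to Furusawa \cite{Fu} and Jiang--Soudry \cite[Theorem 4.1]{JiSo}. For the statement in this form, see \cite[Theorem 1.1]{HK}.

Put $m=n-1$. Let $b'$ be a Gram matrix of the anisotropic space $U$, let $d\in F^\times$, and put $b=b'\oplus\la d\ra$. For automorphic functions $\vartheta$ on $\Mp_{2n}(\A)$ and $\phi$ on $\Sp_{2m}(\A)$ we define
\[
\sQ_d(\vartheta)=\int_{[\SO(b')]}\vartheta^{b}(\mathbf m(h\oplus1))\,dh,\qquad
\sQ'(\phi)=\int_{[\SO(b')]}\phi^{b'}(\mathbf m(h))\,dh .
\]
All the domains of integration are compact. Since $V$ is split, there is an $x\in V^n$ with Gram matrix $b$. Let $V_2$ be the span of $x_1,\dots,x_m$, let $V_1$ be the orthogonal complement of $x_1,\dots,x_n$, and put $H=\SO(V_1)\times\SO(V_2)$.

\begin{Lem}\label{seesaw}
The form $\sQ_d$ is non-zero on $\Theta(\sigma)$ if and only if $\sigma$ is $H$-distinguished.
\end{Lem}

\begin{proof}
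By Witt's theorem, the elements of $V^n$ with Gram matrix $b$ form a single $G(F)$-orbit, and $x$ has stabilizer $\SO(V_1)$. The right action of $\SO(b')$ on $x$ agrees with the left action of $\SO(V_2)$. Unfolding therefore gives
\[
\sQ_d(\theta(\varphi,\Phi))=\int_{\SO(V_1)(\A)\bs G(\A)}\Phi(h^{-1}x)\,\sP_H(R(h)\varphi)\,dh .
\]
The map $h\mapsto h^{-1}x$ is injective on the domain. So the integral vanishes for all $\Phi$ exactly when the continuous function $h\mapsto\sP_H(R(h)\varphi)$ is zero.
\end{proof}

\subsection{Fourier--Jacobi coefficients}
Let $\mathcal H\subset\Sp_{2n}$ be the Heisenberg group whose center is the root subgroup of the entry $S_{nn}$. It is normalized by $\Sp_{2m}$. The subgroup $Y=\mathcal H\cap N_n$ is maximal abelian in $\mathcal H$, and $N_n=Y\times N_m$.

Put $b_0=0_m\oplus\la d\ra$. Let $\omega'$ be the Weil representation of $\mathcal H(\A)\rtimes\Mp_{2m}(\A)$ on $\mathcal S(\A^m)$ in which $\Phi'\mapsto\Phi'(0)$ is $(Y(\A),\psi_{b_0})$-equivariant. This linear form is invariant under $N_m(\A)\mathbf m(\SL_m(\A))$. Let $\theta_{\Phi'}$ be the associated theta series. For a genuine cusp form $\vartheta$ on $\Mp_{2n}(\A)$, the function
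\begin{equation}\label{FJ}
\begin{split}
\FJ_d(\vartheta,\Phi')(g)&=\int_{[\mathcal H]}\vartheta(ug)\overline{\theta_{\Phi'}(ug)}\,du\\
&=\int_{Y(\A)\bs\mathcal H(\A)}\Big(\int_{[Y]}\vartheta(yug)\psi_{b_0}(y)^{-1}dy\Big)\overline{\omega'(ug)\Phi'(0)}\,du
\end{split}
\end{equation}
is smooth and rapidly decreasing on $[\Sp_{2m}]$. Replace $g$ by $pg$ with $p\in N_m(\A)\mathbf m(\SO(b')(\A))$, substitute $u\mapsto pup^{-1}$, and integrate over $p$. This gives
\begin{equation}\label{QFJ}
\sQ'\big(R(g)\FJ_d(\vartheta,\Phi')\big)=\int_{Y(\A)\bs\mathcal H(\A)}\sQ_d(R(ug)\vartheta)\,\overline{\omega'(ug)\Phi'(0)}\,du .
\end{equation}

For a cuspidal representation $\tau$ of $\GL_m(\A)$, let $I(\tau,s)$ be the representation of $\Sp_{2m}(\A)$ induced from $\tau|\det|^s$ on $P_m(\A)$. Let $E(f,s)$ be the Eisenstein series attached to a section $f_s$.

\begin{Def}
A rapidly decreasing function $\phi$ on $[\Sp_{2m}]$ \emph{involves} $\tau$ if the meromorphic function $s\mapsto\la E(f,s),\phi\ra$ is not identically zero for some standard section $f_s$.
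\end{Def}

\begin{Prop}[\cite{GRS}, {\cite[Chapters 3 and 10]{GRSbook}}]\label{RS}
Let $\Theta$ be a genuine cuspidal representation of $\Mp_{2n}(\A)$ that is globally generic for a Whittaker character extending $\psi_{b_0}$. For every cuspidal representation $\tau$ of $\GL_m(\A)$, there are $\vartheta\in\Theta$ and $\Phi'$ such that $\FJ_d(\vartheta,\Phi')$ involves $\tau$.
\end{Prop}

This is the non-vanishing of the Rankin--Selberg integral for $\Mp_{2n}\times\GL_m$, and we recall the reason. For $\mathrm{Re}(s)$ large, the pairing unfolds to the integral of $\tau|\det|^s$ against the constant term of $\FJ_d(\vartheta,\Phi')$ along $N_m$. By \eqref{FJ}, the value of this constant term at $\mathbf m(a)$ is a genuine quasi-character of $a$ times $\vartheta_1^{b_0}(\mathbf m(a\oplus1))$, where $\vartheta_1$ is a convolution of $\vartheta$ with $\overline{\Phi'}$. Such convolutions span $\Theta$. The function $\vartheta_1^{b_0}$ is cuspidal on the mirabolic subgroup of $M_n$, so it has a Whittaker expansion. The pairing thus becomes an absolutely convergent Euler product of integrals of $\GL_n\times\GL_{n-1}$ type, and each factor can be made non-zero.

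\section{The Siegel Eisenstein series}\label{eisenstein}

In this section $G'=\Sp_{2m}$, and cuspidal representations of $\GL_m(\A)$ are normalized to be trivial on the central subgroup $\R_{>0}$.

\subsection{A line in the continuous spectrum}

\begin{Prop}\label{line}
If $\phi_1$ and $\phi_2$ both involve $\tau$, then $\la R(g)\phi_1,\phi_2\ra\neq0$ for some $g\in G'(\A)$.
\end{Prop}

\begin{proof}
By Langlands' theorem \cite[Chapter VI]{MW}, $L^2([G'])$ is a countable orthogonal sum of subspaces $L^2_{L,\rho}$. Here $(L,\rho)$ runs over the classes of pairs consisting of a Levi subgroup and a discrete automorphic representation of it. The subspace $L^2_{L,\rho}$ is a direct integral, for Lebesgue measure, of multiples of the representations induced from the twists $\rho_\lambda$ with $\lambda\in i\mathfrak a_L^*$. By multiplicity one for $\GL_m$, the summand for $(M_m,\tau)$ is
\[
L^2_\tau\simeq\int_D^\oplus I(\tau,it)\,dt,
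\]
where $D=\R_{>0}$ if $\tau$ is self-dual and $D=\R$ otherwise. The component of $\phi_j$ at $t$ is given by the pairings $\la E(f,it),\phi_j\ra$. By analyticity, it is non-zero for all $t$ outside a discrete set.

The representation $I(\tau,it)$ is irreducible for all but countably many $t$. Its Satake parameters are those of $\tau|\det|^{it}\boxplus1\boxplus\tau^\vee|\det|^{-it}$. By the classification theorem of \cite{JS}, distinct $t\in D$ give inequivalent representations. Since $G'(\A)$ is of type I, the closed invariant subspaces of $L^2_\tau$ are the integrals over measurable subsets of $D$. So the projection of $\phi_j$ to $L^2_\tau$ generates $L^2_\tau$.

We next show that $L^2_\tau$ is disjoint from every other summand. For $L=G'$ this holds because the spectral measure of that summand is atomic. For $L\neq G'$, let $\Lambda$ be the set of $\lambda$ such that the representation induced from $\rho_\lambda$ shares a constituent with some $I(\tau,it)$. It suffices to show that $\Lambda$ has measure zero.

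Comparing infinitesimal characters at an archimedean place, we see that $\Lambda$ lies in a finite union of affine lines, with directions of the form $(\pm1,\dots,\pm1)$. So $\Lambda$ has measure zero unless $\mathfrak a_L^*$ is a line with such a direction, that is, unless $L$ is conjugate to $M_m$. In that case, if $\Lambda$ is non-empty, then \cite{JS} shows that $\rho$ is a twist of $\tau$ or of $\tau^\vee$. The pair $(L,\rho)$ is then in the class of $(M_m,\tau)$.

It follows that the projection onto $L^2_\tau$ preserves every closed invariant subspace of $L^2([G'])$. Hence the closed invariant subspaces generated by $\phi_1$ and by $\phi_2$ both contain $L^2_\tau$, and they are not orthogonal.
\end{proof}

\subsection{Non-vanishing of the period}

\begin{Prop}\label{eis}
There is a cuspidal representation $\tau$ of $\GL_m(\A)$ with the following property. If a smooth rapidly decreasing function $\phi$ involves $\tau$, then $\sQ'(R(g)\phi)\neq0$ for some $g\in G'(\A)$.
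\end{Prop}

\begin{proof}
Let $w\in G'(F)$ be the standard element with $w\mathbf m(a)w^{-1}=\mathbf m({}^ta^{-1})$. It conjugates $\SO(b')$ to $\SO(b'^{-1})$. By Proposition \ref{globalize}, we may choose $\tau$ on which the period $\ell$ over $\SO(b'^{-1})$ is non-zero. Fix a pure tensor $\xi\in\tau$ with $\ell(\xi)\neq0$.

Let $s$ be real and large, and regard sections as functions with values in $\tau$. The series $E(f,s)$ is a sum over rational Lagrangians. Suppose that one of them meets the Lagrangian fixed by $P_m$ in a non-zero vector. The transvections along that vector lie in $N_m$ and fix the corresponding term of the series. The character $\psi_{b'}$ is non-trivial on them, because $b'$ is anisotropic. So only the open Bruhat cell contributes to the Fourier coefficient, and
\begin{equation}\label{jacquet}
\sQ'(E(f,s))=\int_{N_m(\A)}\ell(f_s(wu))\,\psi_{b'}(u)^{-1}du .
\end{equation}

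Let $S$ be a finite set of places containing the archimedean ones, such that for $v\notin S$ the vector $\xi_v$ is spherical and $\psi_{b'}$ is trivial on $N_m(\mathcal O_v)$. For $v\notin S$, take the spherical section with $f_{s,v}(1)=\xi_v$. For $v\in S$, take the section supported on the open cell with $f_{s,v}(wu)=\alpha_v(u)\xi_v$, where $\alpha_v\in C_c^\infty(N_m(F_v))$ and $\int\alpha_v\psi_{b'}^{-1}=1$.

Since $\xi$ is bounded, the integrand in \eqref{jacquet} is
\[
O\big(|\alpha_S(u_S)|\,\|u^S\|^{-s-(m+1)/2}\big),
\]
where $\|u^S\|$ is the product over $v\notin S$ of the maxima of $1$ and of the absolute values of the minors of $u_v$. We have $\|u^S\|>1$ unless $u^S$ is integral. By dominated convergence, \eqref{jacquet} tends to a non-zero multiple of $\ell(\xi)$ as $s\to+\infty$. Thus $\sQ'(E(f,s))\neq0$ for some large $s$ and some smooth section. By continuity, the same holds for a standard section.

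Choose $\beta\in C_c^\infty(G'(\A))$ with $\sQ'(R(\beta)E(f,s))\neq0$. The form $\sQ'$ is a measure of compact support on $[G']$. Hence there is a $\phi_2\in C_c^\infty([G'])$ such that $\sQ'(R(\beta)\phi)=\la\phi,\phi_2\ra$ for all continuous $\phi$. In particular $\phi_2$ involves $\tau$. If $\phi$ also involves $\tau$, Proposition \ref{line} gives a $g$ with $\sQ'(R(\beta)R(g)\phi)\neq0$. So $\sQ'$ is non-zero on some translate of $\phi$.
\end{proof}

\section{Proof of the global results}\label{proofs}

\subsection{Consequences of a non-zero period}

\begin{Prop}\label{obstruction}
Let $\sigma$ be a cuspidal representation of $\SO(V)(\A)$ whose transfer is a symplectic parameter $\Pi$. Suppose that $\sigma$ is $H$-distinguished for a symmetric $H$.
\begin{enumerate}
\item If $v$ is real or finite and $\Pi_v$ is principal, then $\Pi_v$ has constant parity.
\item If $F$ is totally real and $\Pi_v$ is principal for every $v$, then $\prod_v\ep(\Pi_v)=1$.
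\end{enumerate}
\end{Prop}

\begin{proof}
Choose a pure tensor $\varphi=\otimes\varphi_v$ with $\sP_H(\varphi)\neq0$. Fixing the components away from $v$, we obtain a non-zero $H(F_v)$-invariant form on $\sigma_v$. Part (1) now follows from Proposition \ref{packet} and Theorem \ref{local}.

For (2), choose $\kappa\in K(F)\smallsetminus H(F)$. Conjugation by $\kappa$ preserves $H(F)$ and the Haar measure on $H(\A)$, and $\varphi(h\kappa)=\varphi(\kappa^{-1}h\kappa)$. Hence $\sP_H(R(\kappa)\varphi)=\sP_H(\varphi)$. At almost all $v$, the element $\kappa$ fixes $\varphi_v$ and $\ep(\Pi_v)=1$. Applying the last assertion of Theorem \ref{local} at the remaining places, one at a time, we get
\[
\sP_H(R(\kappa)\varphi)=\prod_v\ep(\Pi_v)\cdot\sP_H(\varphi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Fix a finite place $v$. The group $\mathcal O_v^\times$ has infinitely many characters of each parity, and only finitely many of order at most two. So we may choose unitary characters $\chi_1,\dots,\chi_n$ of $F_v^\times$ such that $\chi_1(-1)\neq\chi_2(-1)$ and the $2n$ characters $\chi_i^{\pm1}$ are distinct on $\mathcal O_v^\times$. Let $\Omega_v$ be the Bernstein component of
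\[
\rho=\rho_1\times\dots\times\rho_n,\qquad\rho_i=\chi_i\times\chi_i^{-1}.
\]

We check that $\rho$ is distinguished by $J=\GL_n\times\GL_n$. Embed $J$ as the centralizer of $\mathrm{diag}(1,-1,\dots,1,-1)$, and let $P$ be the standard parabolic subgroup of type $(2,\dots,2)$. Then $P\cap J$ is a Borel subgroup of $J$, and its modulus character is the restriction of $\delta_P^{1/2}$. The normalized Hecke integral gives a non-zero form $\lambda_i$ on $\rho_i$ that is invariant under the diagonal torus. Integrating $\otimes\lambda_i$ over the closed orbit $(P\cap J)(F_v)\bs J(F_v)$ gives a non-zero invariant form on $\rho$.

Proposition \ref{globalize} now provides a cuspidal $\Pi$ with non-zero $J$-period and with $\Pi_v\in\Omega_v$. It is a symplectic parameter, and $L(1/2,\Pi)\neq0$. By the choice of the $\chi_i$, every irreducible representation in $\Omega_v$ is a full principal series, induced from unramified twists of the $\chi_i^{\pm1}$. Since $\Pi_v$ is self-dual, it is principal, and its characters are unramified twists of $\chi_1,\dots,\chi_n$. It does not have constant parity, so Proposition \ref{obstruction}(1) proves assertion (2). Different choices of $\Omega_v$ give different $\Pi$.\qed

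\subsection{Proof of Theorem \ref{B}}
Let $F=\Q$ and $E=\Q(\sqrt5)$, with quadratic character $\eta$. Note that $\eta_v(-1)=1$ for every $v$. Let $\tau$ be the representation of $\PGL_2(\A)$ generated by an odd Hecke--Maass cusp form for $\SL_2(\Z)$. Then $\tau_v=\mu_v\times\mu_v^{-1}$, where $\mu_p$ is unramified and $\mu_\infty(-1)=-1$. The root number of $\tau$ is $-1$, so $L(1/2,\tau)=0$. Since $\tau\otimes\eta$ is ramified, it is not isomorphic to $\tau$, and the base change $\tau_E$ is cuspidal. We write $\AI$ for automorphic induction from $E$.

\begin{Lem}\label{example}
There is a character $\xi$ of $\A_E^\times/E^\times\A^\times$ such that $\pi=\tau\boxtimes\AI(\xi)$ has the following properties:
\begin{enumerate}
\item $\pi$ is a cuspidal symplectic parameter of $\GL_4(\A)$, and $L(1/2,\pi)\neq0$;
\item every $\pi_v$ is principal of constant parity, with $\ep(\pi_\infty)=-1$ and $\ep(\pi_p)=1$ for all primes $p$.
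\end{enumerate}
\end{Lem}

\begin{proof}
Embed $\mathcal O_E$ in $\mathrm M_2(\Z)$, and let $T\subset\PGL_2$ be the resulting torus. The compact group $T(\Q_5)$ acts simply transitively on $\mathbb P^1(\Q_5)$, so it fixes a non-zero vector of $\tau_5$. Choose a non-zero $\varphi\in\tau$ fixed by $T(\Q_5)$ and by $\GL_2(\Z_p)$ for all $p\neq5$.

Suppose that $\varphi(tg)=0$ for all $t\in T(\A)$ and $g\in\PGL_2(\R)$. By strong approximation, $\varphi$ then vanishes on $\PGL_2(\Q)\SL_2(\A)T(\A)$, which is the kernel of $\eta\circ\det$. So $(\eta\circ\det)\varphi=-\varphi$, contradicting $\tau\otimes\eta\not\simeq\tau$.

Hence some function $t\mapsto\varphi(tg)$ has a non-zero Fourier coefficient on the compact group $[T]$, say at the character $\xi$. We have $\xi_5=1$, and $\xi$ is trivial on $(\mathcal O_E\otimes\Z_p)^\times$ for all $p$. By Waldspurger's theorem \cite{Wal},
\[
L(1/2,\pi)=L(1/2,\tau_E\otimes\xi)\neq0 .
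\]
In particular $\xi\neq1$, because $L(1/2,\tau_E)=L(1/2,\tau)L(1/2,\tau\otimes\eta)=0$.

The element $\sqrt5$ is a unit away from $5$, and its image in $T(\R)\simeq\R^\times$ is $-1$. Therefore $\xi_\infty(-1)=1$. As $E$ has class number one, $\xi$ is determined by $\xi_\infty$, which is thus a non-trivial character of $\R_{>0}$. So $\xi$ has infinite order. It follows that $\AI(\xi)$ is cuspidal and, on comparing central characters, that $\tau_E\not\simeq\tau_E\otimes\xi^2$. By \cite[Theorem M]{Ram}, the product $\pi$ is cuspidal and is compatible with the tensor product of parameters at every place. We have
\[
L^S(s,\pi,\wedge^2)=\zeta^S(s)\,L^S(s,\xi^2)\,L^S(s,\Sym^2\tau\otimes\eta),
\]
and the last two factors do not vanish at $s=1$. This proves (1).

If $v$ splits in $E$, the parameter of $\AI(\xi)_v$ is $\nu\oplus\nu^{-1}$ with $\nu(-1)=1$; this includes $v=\infty$. Then $\pi_v$ is principal with characters $(\mu_v\nu,\mu_v\nu^{-1})$. If $v$ does not split, then $\xi_v=1$, the parameter is $1\oplus\eta_v$, and $\pi_v$ is principal with characters $(\mu_v,\mu_v\eta_v)$. In both cases the parity is constant and equal to $\mu_v(-1)$. This proves (2).
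\end{proof}

The base change of $\pi$ to $E$ is $(\tau_E\otimes\xi)\boxplus(\tau_E\otimes\xi^{-1})$. So $\pi$ determines $\tau_E$ up to a twist, and hence it determines the Laplace eigenvalue of $\tau$. There are infinitely many odd eigenvalues, so we obtain infinitely many distinct $\pi$.

Let $\Pi$ be the isobaric sum of $n/2$ distinct ones, and let $\sigma$ be a globally generic cuspidal representation with transfer $\Pi$. Then $L(1/2,\sigma)\neq0$. Every $\Pi_v$ is principal of constant parity, so Proposition \ref{packet} and Theorem \ref{local} give assertion (2). Since $\prod_v\ep(\Pi_v)=-1$, Proposition \ref{obstruction}(2) gives assertion (3).\qed

\subsection{Proof of Theorem \ref{C}}
Assume (2). The pair $(V_1,V_2)$ arises as in \S\ref{theta}, with $\la d\ra\simeq(V_1\oplus V_2)^\perp$. By Lemma \ref{seesaw} we have $\Theta(\sigma)\neq0$, and Proposition \ref{furusawa} gives (1).

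Assume (1). By Proposition \ref{furusawa}, the cuspidal space $\Theta(\sigma)$ has an irreducible globally generic summand $\Theta$. Choose $d$ so that its Whittaker character extends $\psi_{b_0}$. Let $\tau$ be as in Proposition \ref{eis}. By Proposition \ref{RS}, some $\FJ_d(\vartheta,\Phi')$ with $\vartheta\in\Theta$ involves $\tau$. Hence $\sQ'$ is non-zero on one of its translates.

By \eqref{QFJ}, the continuous form $\sQ_d$ is non-zero on $\Theta$. It is then non-zero on the dense subspace of vectors that are finite under a maximal compact subgroup, and these lie in $\Theta(\sigma)$. Lemma \ref{seesaw} now gives (2).\qed

\appendix

\section{Distinction of principal series}\label{appA}

We prove Theorem \ref{local} by the usual analysis of orbits on the flag variety. The point is that only the open orbits contribute in the whole almost tempered range.

Let $s=1_{V_1}\oplus(-1_{V_2})$ and let $\theta$ be conjugation by $s$, so that $K=G^\theta$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the decomposition into the eigenspaces of $\theta$ for $1$ and $-1$.

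\subsection{Necessity}
The space $\Hom_{H(k)}(I(\chi),\C)$ is the sum of the spaces $\Hom_{K(k)}(I(\chi),\zeta)$, where $\zeta$ runs over the two characters of $K(k)/H(k)$. Assume that the summand for $\zeta$ is non-zero. It suffices to prove the condition on the dimensions, and to show that each $\chi_i(-1)$ is the value of $\zeta$ on the non-trivial coset.

The group $K(k)$ has finitely many orbits on the Borel subgroups $B$ defined over $k$, and each such $B$ contains a $\theta$-stable maximal $k$-torus $T$ \cite{HW}. Let $\mathfrak u$ be the nilradical of the Lie algebra $\mathfrak b$ of $B$. The conormal space to the orbit at $B$ is $(\mathfrak b+\mathfrak k)^\perp=\mathfrak u\cap\mathfrak p$. By Bruhat's theory \cite{Bru} and its $p$-adic counterpart, there is a pair $(B,T)$ such that
\begin{equation}\label{bruhat}
\chi\,\delta_B^{1/2}\,\nu=\zeta\,\delta_{B\cap K}\qquad\text{on }T^\theta(k).
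\end{equation}
Here $\delta$ is the absolute value of the determinant of the adjoint action, and $\nu$ is a weight of $T^\theta$ on the symmetric algebra of $\mathfrak u\cap\mathfrak p$. For $p$-adic $k$ we have $\nu=1$.

The involution $\theta$ acts on the characters of $T$ by a signed permutation $w$ with $w^2=1$. Let $\Sigma$ be the set of positive roots $\beta$ with $w\beta$ positive. Since $\mathfrak u\cap\mathfrak p\subset\mathfrak u\cap\theta\mathfrak u$, the weight $\nu$ is the restriction of a sum of elements of $\Sigma$, which we again call $\nu$. Put $a=\sum a_ie_i$, where $|\chi_i|=|\cdot|^{a_i}$.

\smallskip
\emph{Case 1: $we_i=e_i$ for some $i$.} The cocharacter $e_i^\vee$ takes values in $T^\theta$. Along it, $|\nu|$ and $\delta_{B\cap K}$ are integral powers of $|\cdot|$, while $\delta_B^{1/2}=|\cdot|^{n-i+1/2}$. So \eqref{bruhat} gives $a_i\in\frac12+\Z$, which is impossible.

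\smallskip
\emph{Case 2: $w$ fixes no $e_i$, and $w\neq-1$.} The fixed space of $w$ is spanned by the non-zero vectors $e_i+we_i$. Up to sign these are positive roots $\beta_1,\dots,\beta_r$ with disjoint supports, where $r\geq1$. They are the only positive roots fixed by $w$. Under $\mathfrak g\simeq\wedge^2V$, the root space of $\beta_l$ is spanned by $x\wedge sx$ for a weight vector $x$. Since $s^2=1$, it lies in $\mathfrak p$.

Let $\mu$ be a cocharacter fixed by $w$. The positive roots outside $\Sigma$ are permuted by $\beta\mapsto-w\beta$, so their sum pairs to zero with $\mu$. A pair $\{\beta,w\beta\}\subset\Sigma$ with $\beta\ne w\beta$ contributes the exponent $\la\beta,\mu\ra$ to each of $\delta_B^{1/2}$ and $\delta_{B\cap K}$. The root $\beta_l$ contributes $\frac12\la\beta_l,\mu\ra$ to the first and nothing to the second. Therefore \eqref{bruhat} gives
\begin{equation}\label{exponent}
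\la a,\mu\ra=-\frac12\sum_{l=1}^r\la\beta_l,\mu\ra-\la\nu,\mu\ra .
\end{equation}

Take $\mu=\beta_l^\vee$. The right side is an integer, and the left side has the form $\pm a_i\pm a_j\in(-1,1)$. So both sides vanish. The $\beta_l^\vee$ span the fixed space, and hence $\la a,\mu\ra=0$ for every $\mu$ fixed by $w$.

Now take $\mu=\mu_0+w\mu_0$ with $\mu_0$ strictly dominant. Then $\la\beta,\mu\ra>0$ for all $\beta\in\Sigma$. The right side of \eqref{exponent} is negative, a contradiction.

\smallskip
\emph{Case 3: $w=-1$.} Here $\Sigma$ is empty and $\nu$ is trivial. For each $i$, the map $s$ exchanges the lines of weights $e_i$ and $-e_i$. So the plane they span is the sum of a line in $V_1$ and a line in $V_2$. This shows that $\{\dim V_1,\dim V_2\}=\{n,n+1\}$.

The element $t_i=e_i^\vee(-1)\in T^\theta(k)$ acts by $-1$ on this plane and trivially on its orthogonal complement. It has determinant $-1$ on $V_2$, so it is not in $H(k)$. By \eqref{bruhat} we have $\chi_i(-1)=\zeta(t_i)$, as required.

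\subsection{Sufficiency}
We may assume that $V_2\simeq\la c_1,\dots,c_n\ra$. Since $V$ is split, Witt cancellation gives $V_1\simeq\la-c_1,\dots,-c_n,c_0\ra$ for some $c_0$. The hyperbolic planes $\la c_i,-c_i\ra$ define a split torus $T$ on which $\theta$ acts by inversion. A Borel subgroup $B\supset T$ is opposite to $\theta(B)$. Its $H(k)$-orbit is open, with stabilizer
\[
\{(t_i)\in\{\pm1\}^n:\ t_1\cdots t_n=1\}.
\]
If the signs $\chi_i(-1)$ are equal, every twist $(\chi_i|\cdot|^{z_i})_i$ is trivial on this group. Integration over the orbit then converges for $\mathrm{Re}(z)$ in an open cone and defines a non-zero invariant form. This family of forms has a meromorphic continuation in $z$, by \cite{BD} for $p$-adic $k$ and by \cite{CD} for $k=\R$. Its leading Laurent coefficient at $z=0$, along a generic line, is a non-zero invariant form on $I(\chi)$.\qed

\section{A globalization result}\label{appB}

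We prove Proposition \ref{globalize}. As in \cite[\S4]{PSP} and \cite[Appendix B]{LXZ}, we force cuspidality at one auxiliary place and isolate a single rational orbit at another. The cuspidal test function is an explicit case of the construction in \cite{BP}.

We construct $f=\otimes f_v\in C_c^\infty(\GL_N(\A))$ such that $\int_{J(F_v)}f_v\neq0$ for all $v$.

\subsection{The places in $S$}
Let $\rho\in\Omega_v$ have an invariant form $\lambda$, and choose $x\in\rho$ with $\lambda(x)\neq0$. The map $f_v\mapsto\int f_v(g)\rho(g^{-1})x\,dg$ is equivariant for right translation, and its image contains $x$. So there is an $f_v$ in the $\Omega_v$-component of the right regular representation such that
\[
\int f_v(g)\,\lambda(\rho(g^{-1})x)\,dg\neq0 .
\]
The second factor is right $J(F_v)$-invariant. Hence $\int_{J(F_v)}f_v(gh)\,dh\neq0$ for some $g$. After a left translation of $f_v$, we may assume that $g=1$.

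\subsection{The cuspidal place}
Let $v_1\notin S$ be a finite place of odd residue characteristic at which the quadratic form, if there is one, is unimodular. Let $\mathbb F$ be its residue field and $\mathbb F_j$ the extension of degree $j$. There is a $\beta\in\mathrm M_N(\mathbb F)$ with irreducible characteristic polynomial that is orthogonal to $\mathrm{Lie}(J)(\mathbb F)$ for the trace form.
\begin{itemize}
\item In the linear case, write $\mathbb F_N=\mathbb F_{N/2}\oplus\mathbb F_{N/2}\beta$, where $\beta^2$ generates $\mathbb F_{N/2}^\times$. Multiplication by $\beta$ exchanges the two summands.
\item In the orthogonal case, the reduction of the form is isometric to $\tr(cxy)$ on $\mathbb F_N$ for some $c$, since both discriminants occur. Multiplication by a generator $\beta$ of $\mathbb F_N$ is self-adjoint.
\end{itemize}

Let $K_1$ be the first congruence subgroup of $\GL_N(\mathcal O_{v_1})$, let $\varpi$ be a uniformizer, and let $\psi_0$ be a non-trivial character of $\mathbb F$. Define $f_{v_1}$ to be the character $1+\varpi X\mapsto\psi_0(\tr\beta\bar X)$ of $K_1$, extended by zero. It equals $1$ on $J(F_{v_1})\cap K_1$, so its integral over $J(F_{v_1})$ is positive.

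Let $N'$ be the unipotent radical of any proper parabolic subgroup over $F_{v_1}$. As $\beta$ lies in no proper parabolic subalgebra over $\mathbb F$, our character is non-trivial on $N'(F_{v_1})\cap K_1$. Therefore
\begin{equation}\label{cusp}
\int_{N'(F_{v_1})}f_{v_1}(gu)\,du=0\qquad\text{for all $g$ and all such $N'$.}
\end{equation}

\subsection{The Poincar\'e series}
At the archimedean places take $f_v\geq0$ with $f_v(1)>0$. At the remaining finite places take the characteristic function of $\GL_N(\mathcal O_v)$. Let $A=\R_{>0}$ be the usual central subgroup, put $J^+=A\cdot J(\A)$, and define
\[
\varphi(g)=\int_A\sum_{\gamma\in\GL_N(F)}f(a\gamma g)\,da .
\]
This function is smooth and compactly supported on $A\,\GL_N(F)\bs\GL_N(\A)$, and it is cuspidal by \eqref{cusp}. Its period is
\begin{equation}\label{poincare}
\int_{A\,J(F)\bs J^+}\varphi(h)\,dh=\sum_{\gamma\in\GL_N(F)/J(F)}\int_{J^+}f(\gamma h)\,dh .
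\end{equation}

The cosets $\gamma$ for which the integrand is not identically zero map to a compact subset of the adelic points of the affine variety $\GL_N/J$. In the orthogonal case this uses $|\det\gamma|=1$ to bound the component in $A$. So there are finitely many such cosets. At one further finite place $v_2$, replace $f_{v_2}$ by the characteristic function of a small enough congruence subgroup. Then only $\gamma=1$ contributes to \eqref{poincare}, and its contribution is non-zero.

The expansion of $\varphi$ into cuspidal representations converges in the space of rapidly decreasing functions. So the component of $\varphi$ in some cuspidal $\pi$ has a non-zero period. For finite $v$, the representation $\pi_v$ is a quotient of the one generated by $f_v$ under right translation. Hence $\pi_v\in\Omega_v$ for $v\in S$, and $\pi_{v_1}$ is supercuspidal by \eqref{cusp}.\qed

\begin{thebibliography}{CKPSS01}

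\bibitem[AGR93]{AGR} A. Ash, D. Ginzburg and S. Rallis, \emph{Vanishing periods of cusp forms over modular symbols}, Math. Ann. 296 (1993).

\bibitem[AP06]{AP} U. K. Anandavardhanan and D. Prasad, \emph{On the $\SL(2)$ period integral}, Amer. J. Math. 128 (2006).

\bibitem[Art13]{Art} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.

\bibitem[BD08]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008).

\bibitem[BP16]{BP} R. Beuzart-Plessis, \emph{A short proof of the existence of supercuspidal representations for all connected reductive $p$-adic groups}, Pacific J. Math. 282 (2016).

\bibitem[Bru56]{Bru} F. Bruhat, \emph{Sur les repr\'esentations induites des groupes de Lie}, Bull. Soc. Math. France 84 (1956).

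\bibitem[CD94]{CD} J. Carmona and P. Delorme, \emph{Base m\'eromorphe de vecteurs distributions $H$-invariants pour les s\'eries principales g\'en\'eralis\'ees d'espaces sym\'etriques r\'eductifs: \'equation fonctionnelle}, J. Funct. Anal. 122 (1994).

\bibitem[CG21]{CG} R. Chen and W. T. Gan, \emph{Unitary Friedberg--Jacquet periods}, arXiv:2108.04064.

\bibitem[CKPSS01]{CKPSS} J. Cogdell, H. Kim, I. Piatetski-Shapiro and F. Shahidi, \emph{On lifting from classical groups to $\GL_N$}, Publ. Math. IH\'ES 93 (2001).

\bibitem[FJ93]{FJ} S. Friedberg and H. Jacquet, \emph{Linear periods}, J. Reine Angew. Math. 443 (1993).

\bibitem[Fur95]{Fu} M. Furusawa, \emph{On the theta lift from $\SO_{2n+1}$ to $\widetilde{\Sp}_n$}, J. Reine Angew. Math. 466 (1995).

\bibitem[GRS98]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{$L$-functions for symplectic groups}, Bull. Soc. Math. France 126 (1998).

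\bibitem[GRS11]{GRSbook} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[Guo96]{Guo} J. Guo, \emph{On a generalization of a result of Waldspurger}, Canad. J. Math. 48 (1996).

\bibitem[HK26]{HK} J. Haan and S. Kwon, \emph{Bessel periods and theta correspondence for orthogonal groups}, arXiv:2612.11392.

\bibitem[HW93]{HW} A. G. Helminck and S. P. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. 99 (1993).

\bibitem[Ish23]{Ish} H. Ishimoto, \emph{The endoscopic classification of representations of non-quasi-split odd special orthogonal groups}, arXiv:2301.12143; Int. Math. Res. Not. (2024).

\bibitem[Jac91]{Jac} H. Jacquet, \emph{Repr\'esentations distingu\'ees pour le groupe orthogonal}, C. R. Acad. Sci. Paris S\'er. I 312 (1991).

\bibitem[JS81]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).

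\bibitem[JS90]{JSext} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, in Automorphic forms, Shimura varieties, and $L$-functions II, Academic Press, 1990.

\bibitem[JSo07]{JiSo} D. Jiang and D. Soudry, \emph{On the genericity of cuspidal automorphic forms of $\SO(2n+1)$, II}, Compos. Math. 143 (2007).

\bibitem[LXZ25]{LXZ} S. Leslie, J. Xiao and W. Zhang, \emph{Unitary Friedberg--Jacquet periods and their twists: Relative trace formulas}, arXiv:2503.09664.

\bibitem[Mul79]{Mul} I. Muller, \emph{Int\'egrales d'entrelacement pour un groupe de Chevalley sur un corps $p$-adique}, in Lecture Notes in Math. 739, Springer, 1979.

\bibitem[MW95]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[PSP08]{PSP} D. Prasad and R. Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. 616 (2008).

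\bibitem[PWZ21]{PWZ} A. Pollack, C. Wan and M. Zydor, \emph{On the residue method for period integrals}, Duke Math. J. 170 (2021).

\bibitem[Ram00]{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).

\bibitem[SpV80]{SpV} B. Speh and D. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980).

\bibitem[SV17]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[Wal85]{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. 54 (1985).

\end{thebibliography}

\end{document}
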